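\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\triangleright}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\charac}{\operatorname{char}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Point modules of Nichols algebras of racks]{Point modules of Nichols algebras of supersolvable racks and of racks of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

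\begin{document}

\begin{abstract}
Greenfeld, Vendramin and Venkatesh showed that, in characteristic zero, the Nichols algebra of an affine rack of prime order with constant cocycle $-1$ has no $2$-truncated point modules. We extend their theorem to a necessary and sufficient condition, valid for every conjugacy class of prime-power size that generates a supersolvable group, and for every triangularizable affine rack of prime-power order. For racks of involutions in finite groups we answer the same question for all $2$-cocycles and in all characteristics. We also determine the characteristics and the finite fields to which their theorem extends.

In the other direction, we construct point modules at the cocycle $-1$. They exist for every class of products of at least three disjoint transpositions in $\mathbb{S}_n$, $n\geq 16$. Indecomposable affine racks admit truncated point modules of arbitrarily large degree.
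\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nichols algebras}
Let $(V,c)$ be a finite-dimensional braided vector space over a field $K$. Its Nichols algebra $\B(V)$ is the quotient of the tensor algebra by the kernels of the quantum symmetrizers $\mathcal{S}_n=\sum_{w\in\mathbb{S}_n}c_w$. Here $c_w$ is the operator on $V^{\otimes n}$ obtained by lifting a reduced expression of $w$ to the braid group. These algebras govern the classification of pointed Hopf algebras \cite{AS}. Over non-abelian groups, the basic examples are the algebras $\B(X,q)$ attached to a finite rack $X$ and a $2$-cocycle $q$ \cite{AG}, for which $V=KX$ and
\[
c(x\otimes y)=q_{x,y}\,(x\tr y)\otimes x .
\]

Much has recently been learned about the dimension of $\B(X,q)$ in characteristic zero. The finite-dimensional cases are classified for indecomposable racks of prime order \cite{HMV} and, more generally, over solvable groups \cite{AHV}. The transpositions of $\mathbb{S}_n$, $n\geq 6$, give infinite-dimensional Nichols algebras \cite{AAHLRV}; see also \cite{Zhang} for the Fomin--Kirillov algebras. Far less is known about the modules of these algebras.

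\subsection{Point modules}
A point module over a connected graded algebra is a cyclic graded module, generated in degree zero, with Hilbert series $(1-t)^{-1}$. If the Hilbert series is $1+t+\cdots+t^n$ instead, the module is called an $n$-truncated point module \cite{ATV}. We write $\Gamma_n(V)$, or $\Gamma_n(X,q)$, for the set of isomorphism classes of $n$-truncated point modules over the Nichols algebra. Their study was suggested in \cite{An} and taken up in \cite{ABFF}.

For racks, the known results of this kind say that $\Gamma_n$ becomes empty very early. Greenfeld, Mathison, Saini and Wynn \cite{GMSW} proved that the Fomin--Kirillov algebras have no $2$-truncated point modules. Greenfeld, Vendramin and Venkatesh \cite{GVV} proved that $\Gamma_3=\emptyset$ for the known finite-dimensional Nichols algebras of simple Yetter--Drinfeld modules over non-abelian groups. They also proved that $\Gamma_2(X,-1)=\emptyset$ when $X$ is braided, and when $X=\Aff(p,\alpha)$ is affine of prime order and $\charac K=0$ \cite[Proposition 1.2 and Theorem 1.3]{GVV}. The last of these results is our starting point. We ask exactly when $\Gamma_2$ is empty, and how long truncated point modules can be when it is not.

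\subsection{Main results}
A \emph{Hurwitz orbit} of a rack $X$ is an orbit of the permutation $\sigma(x,y)=(x\tr y,x)$ of $X^2$. We say that a surjective morphism of racks $X\to Y$ \emph{lifts Hurwitz orbits} if every Hurwitz orbit of $Y$ is the image of a Hurwitz orbit of $X$ of the same size.

\begin{thm}\label{thm:super}
Let $X$ be a conjugacy class that generates a finite supersolvable group $G$. Suppose that $|X|$ is a power of the prime $p$ and that $\charac K\in\{0,p\}$. Then $\Gamma_2(X,-1)=\emptyset$ if and only if $X\to XN/N$ lifts Hurwitz orbits for every normal subgroup $N$ of $G$.
\end{thm}

For $X=\Aff(p,\alpha)$ with $\alpha\neq1$, the only quotients are $X$ and a point. The condition then holds automatically, and we recover \cite[Theorem 1.3]{GVV}. Example~\ref{exa:pgroup} gives racks built on non-abelian $p$-groups to which the theorem applies.

For affine racks the condition takes a closed form. If $A$ is a finite abelian group and $T\in\Aut A$, then $\Aff(A,T)$ is the set $A$ with $x\tr y=(1-T)x+Ty$.

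\begin{thm}\label{thm:affine}
Let $\charac K=0$, let $X=\Aff(A,T)$, and put $\Sigma_k=\sum_{i=0}^{k-1}(-T)^i$. If $\Gamma_2(X,-1)=\emptyset$, then
\begin{equation}\label{eq:star}
\Sigma_kA=\Sigma_k^2A\qquad\text{for all }k\geq1.
\end{equation}
The converse holds whenever the $\Z[T]$-module $A$ has all composition factors of prime order and has at most one non-semisimple Sylow subgroup.
\end{thm}

In particular, $\Gamma_2(X,-1)=\emptyset$ for every affine rack of squarefree order. For $A=\Z/p^r$ with $r\geq2$, it is empty exactly when $T^{p-1}=1$ and $T\neq-1$ (Corollary~\ref{cor:cyclic}).

Call a prime $p$ \emph{good for $K$} if either $\charac K=p$, or no minor of the matrix $(\omega^{ij})_{i,j\in\F_p}$ vanishes, where $\omega\in K$ is a primitive $p$-th root of unity. The prime $2$ is always good. Chebotarev's theorem says that every prime is good in characteristic zero \cite{Tao}. This fails in positive characteristic \cite{EKL}; for instance, $7$ is not good in characteristic $2$. The next theorem shows how far the two hypotheses of \cite[Theorem 1.3]{GVV} can be relaxed if all $\alpha$ are allowed.

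\begin{thm}\label{thm:sharp}
Let $p$ be a prime and let $Q$ be a prime power.
\begin{enumerate}
\item We have $\Gamma_2(\Aff(p,\alpha),-1)=\emptyset$ for all $\alpha\in\F_p^\times$ if and only if $p$ is good for $K$. If $p$ is not good, then $\alpha=-1$ is a counterexample.
\item Let $\charac K=0$. We have $\Gamma_2(\Aff(\F_Q,\alpha),-1)=\emptyset$ for all $\alpha\in\F_Q^\times$ if and only if $Q$ is prime or $Q=4$.
\end{enumerate}
\end{thm}

For involutions we obtain a complete answer, with no restriction on the group, the cocycle or the characteristic.

\begin{thm}\label{thm:inv}
Let $X$ be a union of conjugacy classes of involutions in a finite group, and let $q$ be a $2$-cocycle on $X$. Then $\Gamma_2(X,q)=\emptyset$ if and only if the following hold for all $x,y\in X$:
\begin{enumerate}
\item $q_{x,x}=-1$, and $q_{x,y}q_{y,x}=1$ if $xy=yx$;
\item the order of $xy$ is squarefree, and its prime divisors are good for $K$.
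\end{enumerate}
\end{thm}

Finally, we show that no bound on the degree of truncated point modules holds at the cocycle $-1$, even for indecomposable racks.

\begin{thm}\label{thm:exist}
Let $\charac K=0$.
\begin{enumerate}
\item Let $X$ be a union of conjugacy classes in a finite group. Suppose that $X$ contains elements $x_0,x_1,x_2$ such that $[x_0,x_1]$, $[x_1,x_2]$, $[x_2,x_0]$ are three distinct involutions, central in $\langle x_0,x_1,x_2\rangle$. Then $\B(X,-1)$ has a point module. This applies to the class of products of $k$ disjoint transpositions in $\mathbb{S}_n$ whenever $k\geq3$ and $n\geq16$.
\item Let $p$ be an odd prime, and let $\alpha\in(\Z/p^2)^\times$ satisfy $\alpha^{p-1}\neq1$ and $\alpha\not\equiv1\pmod p$. Then $\Gamma_{p-1}(\Aff(\Z/p^2,\alpha),-1)\neq\emptyset$.
\end{enumerate}
\end{thm}

The algebras over $\mathbb{S}_n$ in (1) were already known to be infinite-dimensional (see \cite{AAHLRV} and its references). What is new is the point module. As far as we know, no point module had been found for an indecomposable rack with $q_{x,x}\neq1$.

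Three questions remain open. We cannot remove the prime-power hypothesis from Theorem~\ref{thm:super}. We have no criterion for an individual rack $\Aff(\F_Q,\alpha)$ with $Q$ not prime. And we do not solve \cite[Problem 6.2]{GVV}, which concerns the higher spaces $\Gamma_n$ at other roots of unity.

\medskip

\emph{Conventions.} The field $K$ is algebraically closed. Racks are finite and satisfy $x\tr x=x$. We identify $(KX)^*$ with the space $K^X$ of functions on $X$, and $\delta_x$ is the indicator function of $x$.

\section{Racks and their quadratic relations}

For non-zero $w_1,\dots,w_n\in V^*$, the rule $v\cdot e_j=w_{n-j}(v)e_{j+1}$ makes $Ke_0\oplus\cdots\oplus Ke_n$ a truncated point module over the tensor algebra. Every such module arises in this way. Since $\bigoplus_m\ker\mathcal{S}_m$ is an ideal,
\begin{equation}\label{eq:Gamma}
\Gamma_n(V)=\{(w_1,\dots,w_n)\in\PP(V^*)^n:\ w_1\otimes\cdots\otimes w_n\text{ vanishes on }\ker\mathcal{S}_n\};
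\end{equation}
compare \cite[Proposition 3.9]{ATV}. We call $(\mu,\lambda)$ a \emph{solution} for $V$ if $\mu,\lambda\in V^*$ are non-zero and $\mu\otimes\lambda$ vanishes on $\ker(1+c)$. Thus $\Gamma_2(V)=\emptyset$ means that there is no solution.

For a rack $X$ with cocycle $q$, the operator $c$ cyclically permutes the lines $K(x\otimes y)$ along each Hurwitz orbit $C$. So $\ker(1+c)$ is a direct sum over the orbits. The orbit $C$ contributes one relation, with all coefficients non-zero, if $\prod_{(x,y)\in C}q_{x,y}=(-1)^{|C|}$, and contributes nothing otherwise. For $q\equiv-1$, the equations for a solution are
\begin{equation}\label{eq:orbit}
\sum_{(x,y)\in C}\mu(x)\lambda(y)=0\qquad\text{for every Hurwitz orbit }C.
\end{equation}
Equivalently, $\sum_{x,y}r(x,y)\mu(x)\lambda(y)=0$ for every $\sigma$-invariant function $r\colon X^2\to K$.

The first part of the next lemma is the reduction used in \cite{GMSW} for transpositions.

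\begin{lem}\label{lem:basic}
Let $X$ be a rack with a $2$-cocycle $q$.
\begin{enumerate}
\item If $\Gamma_2(Y,q)\neq\emptyset$ for a subrack $Y$, then $\Gamma_2(X,q)\neq\emptyset$. Conversely, if $\Gamma_2(X,q)\neq\emptyset$, then there is such a $Y$ generated by at most two elements.
\item If $\pi\colon X\to Y$ is a surjective morphism and $\Gamma_2(Y,-1)\neq\emptyset$, then $\Gamma_2(X,-1)\neq\emptyset$.
\item If $\Gamma_2(X,-1)$ is non-empty over some field of characteristic zero, then it is non-empty over every algebraically closed field.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $Y^2$ is a union of Hurwitz orbits of $X$. Hence a solution for $Y$ extends by zero to a solution for $X$. Conversely, given a solution for $X$, choose $x,y$ with $\mu(x)\lambda(y)\neq0$ and restrict to the subrack they generate.

(2) Each Hurwitz orbit of $X$ maps onto one of $Y$, with fibers of constant size. So a solution $(\mu,\lambda)$ for $Y$ gives the solution $(\mu\circ\pi,\lambda\circ\pi)$ for $X$.

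(3) The equations \eqref{eq:orbit} define a projective scheme over $\Z$. Its image in $\operatorname{Spec}\Z$ is closed, so it is everything once it contains the generic point.
\end{proof}

\section{Supersolvable racks}

We use the following special case of the rack extensions of \cite{AG}.

\begin{defn}
Let $H$ be a finite abelian group and $\alpha\in\Aut H$. A morphism of racks $X\to Y$ is an \emph{$(H,\alpha)$-extension} if it can be identified with the projection $Y\times H\to Y$ in such a way that
\[
(y,s)\tr(y',t)=\bigl(y\tr y',\ (1-\alpha)s+\alpha t+\kappa(y,y')\bigr)
\]
for some function $\kappa\colon Y^2\to H$.
\end{defn}

In this situation each fiber of $X^2\to Y^2$ is a copy of $H^2$. The permutation $\sigma$ sends each fiber to the next by an affine map with linear part
\[
L(s,t)=((1-\alpha)s+\alpha t,\ s).
\]

\subsection{An obstruction}

\begin{prop}\label{prop:obstruction}
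If an $(H,\alpha)$-extension $X\to Y$ does not lift Hurwitz orbits, then $\Gamma_2(X,-1)\neq\emptyset$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(3), we may assume $\charac K=0$. Let $(y,y')$ lie in an orbit of size $k$ that does not lift. Then $\sigma^k$ acts on the fiber over $(y,y')$ as an affine map $v\mapsto L^kv+v_0$ without fixed points. Therefore $v_0\notin(1-L^k)H^2$.

Choose a character $\psi$ of $H^2$ that is trivial on $(1-L^k)H^2$ and has $\psi(v_0)\neq1$. Write $\psi(s,t)=\psi_1(s)\psi_2(t)$. Let $\mu$ equal $\psi_1$ on $\{y\}\times H$ and zero elsewhere, and let $\lambda$ equal $\psi_2$ on $\{y'\}\times H$ and zero elsewhere. The function $f=\mu\otimes\lambda$ satisfies $f\circ\sigma^k=\psi(v_0)f$. Its sum over any Hurwitz orbit is therefore zero.
\end{proof}

\subsection{Leading moments}
The converse is proved in characteristic $p$. Reduction modulo $p$ was applied to Nichols algebras in \cite{HMV,AHV}, and it also underlies Frenkel's proof of Chebotarev's theorem \cite{Frenkel}. Here its advantage is that leading moments are unchanged by translations, so they do not see $\kappa$.

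Let $\charac K=p$, and let $\mu,\lambda$ be non-zero functions from $\F_p$ to a $K$-vector space. Put $\mu_i=\sum_{s}s^i\mu(s)$ and $\lambda_j=\sum_tt^j\lambda(t)$, where $0^0=1$. Let $a$ and $b$ be the least indices with $\mu_a\neq0$ and $\lambda_b\neq0$. By the Vandermonde determinant, $a,b\leq p-1$. If a polynomial $P$ has total degree at most $a+b$, and $\gamma$ is its coefficient of $s^at^b$, then
\begin{equation}\label{eq:moment}
\sum_{s,t\in\F_p}P(s,t)\,\mu(s)\otimes\lambda(t)=\gamma\,\mu_a\otimes\lambda_b .
\end{equation}
Indeed, every other monomial $s^it^j$ of $P$ has $i<a$ or $j<b$.

\begin{lem}\label{lem:poly}
Let $\alpha\in\F_p^\times$ and $0\leq a,b\leq p-1$. There is $P\in\F_p[s,t]$ of total degree $a+b$, with non-zero coefficient of $s^at^b$, such that $P\circ L=P$ as a function on $\F_p^2$.
\end{lem}

\begin{proof}
The linear form $s+\alpha t$ is $L$-invariant. If $a+b\leq p-1$, take $P=(s+\alpha t)^{a+b}$. Otherwise take
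\[
P=\bigl(1-(s-t)^{p-1}\bigr)\,s^{a+b-p+1}.
\]
This function is supported on the diagonal, which $L$ fixes pointwise. Its coefficient of $s^at^b$ is $-(-1)^b\binom{p-1}{b}=-1$.
\end{proof}

\begin{prop}\label{prop:step}
Let $\charac K=p$, and let $X\to Y$ be an $(\F_p,\alpha)$-extension that lifts Hurwitz orbits. If $\Gamma_2(Y,-1)=\emptyset$, then $\Gamma_2(X,-1)=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $(\mu,\lambda)$ is a solution for $X$. Regard $\mu$ and $\lambda$ as functions $\F_p\to K^Y$, with first non-zero moments $\mu_a,\lambda_b\in K^Y$. Take $P$ from Lemma~\ref{lem:poly}, and let $\gamma\neq0$ be its coefficient of $s^at^b$.

Let $C$ be a Hurwitz orbit of $Y$, and choose a lift of the same size. The lift meets the fiber over each $e\in C$ in exactly one point $(s_e,t_e)$. Define $r\colon X^2\to K$ by
\[
r\bigl((y,s),(y',t)\bigr)=
\begin{cases}
P(s-s_e,\,t-t_e)&\text{if }e=(y,y')\in C,\\
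0&\text{if }(y,y')\notin C.
\end{cases}
\]
The permutation $\sigma$ maps the chosen points to one another and has linear part $L$, so $r$ is $\sigma$-invariant. Translation does not change the top-degree part of $P$. Hence \eqref{eq:moment} gives
\[
0=\sum_{x,x'\in X}r(x,x')\mu(x)\lambda(x')=\gamma\sum_{(y,y')\in C}\mu_a(y)\lambda_b(y').
\]
As $C$ was arbitrary, $(\mu_a,\lambda_b)$ is a solution for $Y$, a contradiction.
\end{proof}

\begin{prop}\label{prop:tower}
Let $\charac K\in\{0,p\}$. Let $X=X_0\to X_1\to\cdots\to X_m$ be a sequence of racks in which $X_m$ is a point and each arrow is an isomorphism or an $(\F_p,\alpha_i)$-extension. The following are equivalent:
\begin{enumerate}
\item $\Gamma_2(X,-1)=\emptyset$;
\item every $X_i\to X_{i+1}$ lifts Hurwitz orbits;
\item every $X\to X_i$ lifts Hurwitz orbits.
\end{enumerate}
\end{prop}

\begin{proof}
Composing lifts shows that (2) implies (3). If an orbit of $X$ maps bijectively onto an orbit of $X_{i+1}$, then so does its image in $X_i^2$. Thus (3) implies (2).

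If (2) fails, then so does (1), by Proposition~\ref{prop:obstruction} and Lemma~\ref{lem:basic}(2). Now assume (2). A one-point rack has no solution, so repeated use of Proposition~\ref{prop:step} gives (1) in characteristic $p$. Lemma~\ref{lem:basic}(3) then gives (1) in characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $1=N_0<\cdots<N_m=G$ be a chief series, and put $X_i=XN_i/N_i$. The group $H=N_{i+1}/N_i$ has prime order. As $\Aut H$ is abelian, all elements of the conjugacy class $X_i$ act on $H$ by the same automorphism $\alpha$.

Suppose that $X_i\to X_{i+1}$ is not injective, so that $hx\in X_i$ for some $x\in X_i$ and $1\neq h\in H$. We claim that $HX_i=X_i$. If $\alpha\neq1$, then for every $x'\in X_i$ the coset $Hx'$ consists of the $H$-conjugates of $x'$. If $\alpha=1$, then $H$ is central, because $X_i$ generates $G/N_i$. Conjugating $hx$ then gives $hX_i=X_i$, and $h$ generates $H$. This proves the claim.

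Choose a section $y\mapsto\tilde y$ of $X_i\to X_{i+1}$, and let $h$ generate $H$. Then
\[
(h^s\tilde y)\tr(h^t\tilde y')=h^{(1-\alpha)s+\alpha t}\,(\tilde y\tr\tilde y'),
\]
so $X_i\to X_{i+1}$ is an $(H,\alpha)$-extension. The size of $X$ is the product of the orders of the groups $H$ that occur in this way. Hence all of them have order $p$, and Proposition~\ref{prop:tower} applies. The theorem follows, since every normal subgroup belongs to some chief series.
\end{proof}

\begin{exa}\label{exa:pgroup}
Let $p$ be odd, let $\charac K\in\{0,p\}$, and let $E$ be a finite $p$-group. Let $x\in\Aut E$ have order dividing $p-1$, and suppose that $x^2$ fixes only the identity. Then $X=Ex$ is a conjugacy class generating the supersolvable group $E\rtimes\langle x\rangle$, and $\Gamma_2(X,-1)=\emptyset$.

Indeed, $\sigma^2$ conjugates a pair by its product, and this product is conjugate to $x^2$. So $\sigma$ has order prime to $p$. An affine map of $\F_p^2$ of order prime to $p$ has a fixed point, so every step of the tower lifts Hurwitz orbits.
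\end{exa}

\section{Affine racks}

We first show that a factor of prime order can be split off. Outside characteristic $p$, the next proof combines the uncertainty argument of \cite[Section 5]{GVV} with the argument of \cite{DMSST} for tensor products of unextendible product bases.

\begin{lem}\label{lem:product}
Let $p$ be good for $K$, let $\alpha\in\F_p^\times$, and let $(U,c_U)$ be a braided vector space with $\Gamma_2(U)=\emptyset$. Equip $V=K\Aff(p,\alpha)\otimes U$ with the braiding $\sigma\otimes c_U$. Then $\Gamma_2(V)=\emptyset$.
\end{lem}

\begin{proof}
Suppose that $(\mu,\lambda)$ is a solution, and regard $\mu,\lambda$ as functions $\F_p\to U^*$. If $r$ is a $\sigma$-invariant function on $\F_p^2$, then $r\otimes\ker(1+c_U)$ consists of relations of $\B(V)$. Hence
\[
B_r=\sum_{s,t}r(s,t)\,\mu(s)\otimes\lambda(t)
\]
vanishes on $\ker(1+c_U)$. We obtain a contradiction once we find $r$ for which $B_r$ is a non-zero pure tensor. In characteristic $p$, such an $r$ is supplied by Lemma~\ref{lem:poly} and \eqref{eq:moment}.

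Otherwise, put $\hat\mu(i)=\sum_s\omega^{is}\mu(s)$. Since no minor of $(\omega^{is})$ vanishes, the transform of a non-zero scalar function with $k$ non-zero values has fewer than $k$ zeros. Applying this to a non-zero coordinate of $\mu$ gives
\[
|\supp\mu|+|\supp\hat\mu|\geq p+1,
\]
and the same holds for $\lambda$. The invariant functions $\delta_s\otimes\delta_s$ and $(s,t)\mapsto\omega^{i(s+\alpha t)}$ give the pure tensors $\mu(s)\otimes\lambda(s)$ and $\hat\mu(i)\otimes\hat\lambda(\alpha i)$. If all of them were zero, the four supports would have total size at most $2p$, whereas it is at least $2p+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Put $d=x-y$. Then $\sigma(x,y)=(x-Td,\,y+d)$, and by induction
\[
\sigma^k(x,y)=(x-T\Sigma_kd,\ y+\Sigma_kd).
\]
So $\sigma^k$ fixes $(x,y)$ if and only if $\Sigma_kd=0$. For any submodule $B\subseteq A$, the map $\Aff(A,T)\to\Aff(A/B,T)$ is a $(B,T)$-extension, as one sees by choosing coset representatives.

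Suppose that \eqref{eq:star} fails for some $k$. Put $B=\Sigma_kA$, and choose $d$ with $\Sigma_kd\notin\Sigma_kB$. The image of $(d,0)$ in $(A/B)^2$ is fixed by $\sigma^k$. No pair above it is fixed by $\sigma^k$, since $\Sigma_k(d+b)\neq0$ for all $b\in B$. Its orbit therefore does not lift, and Proposition~\ref{prop:obstruction} gives $\Gamma_2(X,-1)\neq\emptyset$.

For the converse, write $A=A_p\oplus A'$, where $A_p$ is a Sylow subgroup and $A'$ is semisimple. Condition \eqref{eq:star} passes to $A_p$, where it says that $\Sigma_k$ is bijective on $\Sigma_kA_p$. For any submodule $B\subseteq A_p$, the map $\Sigma_k$ is then bijective on the finite module $B\cap\Sigma_kA_p$. Consequently, if $\Sigma_k(x-y)\in B$, there is $b\in B$ with $\Sigma_k(x-b-y)=0$.

This shows that every pair in $(A_p/B)^2$ fixed by $\sigma^k$ lifts to a pair fixed by $\sigma^k$. So $\Aff(A_p,T)\to\Aff(A_p/B,T)$ lifts Hurwitz orbits. Proposition~\ref{prop:tower}, applied to a composition series, gives $\Gamma_2(\Aff(A_p,T),-1)=\emptyset$. Finally, $\Aff(A',T)$ is a product of affine racks of prime order, and we add these factors one at a time by Lemma~\ref{lem:product}.
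\end{proof}

\begin{cor}\label{cor:cyclic}
Let $\charac K=0$, $r\geq2$ and $\alpha\in(\Z/p^r)^\times$. Then we have $\Gamma_2(\Aff(\Z/p^r,\alpha),-1)=\emptyset$ if and only if $\alpha^{p-1}=1$ and $\alpha\neq-1$.
\end{cor}

\begin{proof}
Condition \eqref{eq:star} says that each $\Sigma_k$ is zero or a unit. If $p=2$, then $\Sigma_2=1-\alpha$ forces $\alpha=1$, and this value satisfies the condition.

Let $p$ be odd. If $\alpha\equiv-1\pmod p$, then $\Sigma_p\equiv p\pmod{p^2}$, so the condition fails. The only such $\alpha$ with $\alpha^{p-1}=1$ is $-1$. If $\alpha\not\equiv-1\pmod p$, then $\Sigma_k$ is a unit multiple of $1-(-\alpha)^k$. The condition now says that $-\alpha$ has the same order modulo $p$ and modulo $p^r$, that is, $\alpha^{p-1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) If $p$ is good, apply Lemma~\ref{lem:product} with $U=K$ and $c_U=-1$. Suppose that $p$ is not good, and that the minor with rows $I$ and columns $J$ vanishes. Let $M\subseteq K^{\F_p}$ be spanned by the characters $s\mapsto\omega^{is}$ with $i\in I$. The restriction map $M\to K^J$ is neither injective nor surjective. So there are a non-zero $\lambda\in M$ vanishing on $J$, and a non-zero $\mu$ supported on $J$ and orthogonal to $M$.

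For $\alpha=-1$, the Hurwitz orbits are the diagonal points and the sets $\{(s,s-d):s\in\F_p\}$ with $d\neq0$. The equations \eqref{eq:orbit} hold on the former because $\mu$ and $\lambda$ have disjoint supports. They hold on the latter because $M$ is translation invariant.

(2) The case of prime $Q$ follows from (1). The racks $\Aff(\F_4,\alpha)$ are braided, so $\Gamma_2=\emptyset$ for them by \cite[Proposition 1.2]{GVV}. In the remaining cases, $Q$ is a power of a prime $p$ with $Q>2p$. Choose $\alpha$ so that $-\alpha$ generates $\F_Q^\times$. In the coordinates $(x+\alpha y,\,x-y)$, the map $\sigma$ fixes the first entry and multiplies the second by $-\alpha$. So the Hurwitz orbits are the diagonal points and the sets $\{x+\alpha y=\ell,\ x\neq y\}$ for $\ell\in\F_Q$.

Choose $a$ with $a,a+\alpha\notin\F_p$. Put $\mu=\delta_a-\delta_{a+\alpha}$, and let $\lambda$ be the indicator function of $\F_p$. The supports are disjoint, and for every $\ell$,
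\[
\sum_{x+\alpha y=\ell}\mu(x)\lambda(y)=\lambda\Bigl(\frac{\ell-a}{\alpha}\Bigr)-\lambda\Bigl(\frac{\ell-a}{\alpha}-1\Bigr)=0 .
\]
Hence $(\mu,\lambda)$ is a solution.
\end{proof}

The proof that the condition in Theorem~\ref{thm:super} is necessary does not use the hypothesis on $|X|$. The proof of sufficiency does, since it works modulo a single prime and another prime need not be good in that characteristic.

\begin{prob}
Let $\charac K=0$. Does Theorem~\ref{thm:super} hold for classes of arbitrary size? In particular, is \eqref{eq:star} sufficient for all cyclic groups $A$?
\end{prob}

\section{Racks of involutions}

Write $D_n=\Aff(\Z/n,-1)$. Two involutions $x,y$ whose product has order $n$ generate the subrack $\{(yx)^kx:k\in\Z/n\}\cong D_n$. The following lemma puts cocycles on these racks in a standard form.

\begin{lem}\label{lem:dihedral}
Let $m$ be odd, and let $n=m$ or $n=2m$. Put $Z=\{0\}$ in the first case and $Z=\{0,m\}$ in the second. Let $q$ be a $2$-cocycle on $D_n$, and let $(U,c_U)$ be the braided subspace spanned by $Z$. Then the braided vector space of $(D_n,q)$ is isomorphic to $KD_m\otimes U$ with braiding $\sigma\otimes c_U$.
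\end{lem}

\begin{proof}
Let $v_x$, $x\in\Z/n$, be the standard basis, and define invertible operators $g_x$ by $g_xv_y=q_{x,y}v_{2x-y}$. Then $c(v_x\otimes v)=g_xv\otimes v_x$, and the cocycle identity reads
\[
g_xg_y=g_{2x-y}g_x .
\]
It follows that $g_x^2$ commutes with every $g_y$, that $g_{x+2}^2=g_x^2$, and that $g_{x+1}g_x=g_1g_0$ for all $x$. Therefore
\[
t:=g_{x+2}g_x^{-1}=(g_{x+2}g_{x+1})(g_{x+1}g_x)\,g_x^{-2}g_{x+1}^{-2}=(g_1g_0)^2g_0^{-2}g_1^{-2}
\]
does not depend on $x$. Since $n$ divides $2m$, we have $t^m=1$. Moreover, $g_xtg_x^{-1}=g_{x-2}g_x^{-1}=t^{-1}$, and $t$ maps $Kv_y$ onto $Kv_{y+4}$.

The vectors $u_{j,z}=t^jv_z\in Kv_{z+4j}$, for $j\in\Z/m$ and $z\in Z$, thus form a basis. Using $g_{z+4i}=t^{2i}g_z$, we find
\[
c(u_{i,z}\otimes u_{j,z'})=t^{2i}g_zt^jv_{z'}\otimes u_{i,z}=q_{z,z'}\,u_{2i-j,z'}\otimes u_{i,z},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
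Assume (1) and (2). By Lemma~\ref{lem:basic}(1), it suffices to treat a subrack $D_n$, where $n$ is squarefree with good prime divisors. Let $m$, $Z$ and $U$ be as in Lemma~\ref{lem:dihedral}.

By (1), every Hurwitz orbit of $Z$ contributes a relation. The diagonal relations force a solution for $U$ to have disjoint supports. This is impossible if $|Z|=1$. If $Z=\{z,z'\}$, the solution must be $(\delta_z,\delta_{z'})$ up to order and scalars, and it violates the remaining relation. Hence $\Gamma_2(U)=\emptyset$. Since $D_m\cong\prod_{p\mid m}D_p$, Lemmas~\ref{lem:dihedral} and~\ref{lem:product} give $\Gamma_2(D_n,q)=\emptyset$.

Conversely, if (1) fails for commuting $x,y$, possibly equal, then the orbit of $(x,y)$ contributes no relation. In that case $(\delta_x,\delta_y)$ is a solution. Assume now that (1) holds and (2) fails. Since $D_d$ is a subrack of $D_n$ whenever $d\mid n$, the rack $X$ contains $D_4$, or $D_{p^2}$ for an odd prime $p$, or $D_p$ for a prime $p$ that is not good. It suffices to find a solution for this subrack.

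In $D_4$, take $\mu$ supported on $\{1,3\}$ and $\lambda$ supported on $\{0,2\}$. The four pairs involved lie in two Hurwitz orbits. So there are at most two bilinear equations on $\PP^1\times\PP^1$, and they have a common zero.

In the other two cases, Lemma~\ref{lem:dihedral} and (1) allow us to replace $q$ by the constant cocycle $-1$. For $D_{p^2}$, a solution exists by Corollary~\ref{cor:cyclic} and Lemma~\ref{lem:basic}(3). For $D_p$, one exists by Theorem~\ref{thm:sharp}(1).
\end{proof}

\begin{exa}
Let $\charac K=0$, and let $X$ be the set of reflections in an irreducible finite Coxeter group. Let $q$ be either $-1$ or the cocycle given by the action on the roots \cite{MS}. Both satisfy condition (1) of Theorem~\ref{thm:inv}. Hence $\Gamma_2(X,q)=\emptyset$ exactly in types $A$, $D$, $E$, $H_3$, $H_4$, and $I_2(n)$ with $n$ squarefree. Type $A$ recovers the vanishing theorem of \cite{GMSW}.
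\end{exa}

\section{Constructing point modules}

Equip $W=V^*$ with the transposed braiding, again denoted $c$. For a rack with cocycle $-1$, it is given by $cf=-f\circ\sigma$. The space $\bigoplus_nW^{\otimes n}$ is a braided Hopf algebra under the quantum shuffle product $*$ and deconcatenation. Its subspace $\N=\bigoplus_n\mathcal{S}_n(W^{\otimes n})$ is the subalgebra generated by $W$, and is a Hopf subalgebra. In degree $n$, the antipode $S$ is $(-1)^n$ times the half twist, so $S^2$ is the full twist
\[
\theta_n=(c_1\cdots c_{n-1})^n .
\]
See \cite{Rosso,HS} for these facts. The transpose of $\mathcal{S}_n$ is the symmetrizer of $W$, so by \eqref{eq:Gamma} the points of $\Gamma_n(V)$ are the non-zero pure tensors of degree $n$ in $\N$, up to scalars. We denote concatenation by juxtaposition.

\subsection{The full twist}
The next lemma is a dual form of the fact that the full twist controls the relations of a Nichols algebra; compare \cite{Fang}.

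\begin{lem}\label{lem:twist}
Let $f=w_1\cdots w_n$, and suppose that all shorter segments $w_r\cdots w_s$ lie in $\N$. If $\theta_n^kf=\xi f$ for some $k\geq1$ and some scalar $\xi\neq1$, then $f\in\N$.
\end{lem}

\begin{proof}
The antipode identity $\sum_{j=0}^nS(w_1\cdots w_j)*(w_{j+1}\cdots w_n)=0$ gives $Sf\equiv-f$ modulo $\N$. Since $\N$ is stable under $S$, we obtain $\xi f=S^{2k}f\equiv f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(2)]
Let $\omega$ be a primitive $p$-th root of unity. For $1\leq i\leq p-1$ we will choose $a_i,b_i\in\{0,\dots,p-1\}$. Define $w_i\colon\Z/p^2\to K$ by $w_i(a_i+ph)=\omega^{b_ih}$, and $w_i=0$ outside $a_i+p\Z$. Consider a segment $f=w_r\cdots w_s$ of length $n=s-r+1\geq2$.

The braid group acts on tuples $(x_r,\dots,x_s)$ and preserves the permutation $g(y)=x_r\tr(\cdots\tr(x_s\tr y))$. The braid $\sigma_1\cdots\sigma_{n-1}$ sends the tuple to $(g(x_s),x_r,\dots,x_{s-1})$, so the full twist applies $g$ to every entry. The sign in $\theta_n$ is $(-1)^{n(n-1)}=1$. Therefore
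\[
(\theta_n^kf)(x_r,\dots,x_s)=f\bigl(g^k(x_r),\dots,g^k(x_s)\bigr).
\]
The map $g$ is affine with slope $\beta=\alpha^n$, and
\[
g^k(y)-y=(1+\beta+\cdots+\beta^{k-1})(1-\alpha)\sum_{j=r}^s\alpha^{j-r}(x_j-y).
\]
Take $k=p$ if $\beta\equiv1\pmod p$, and $k=p-1$ otherwise. In both cases $1+\beta+\cdots+\beta^{k-1}$ is $p$ times a unit. In the second case this holds because $\alpha^{p-1}\neq1$ and $p\nmid n$. It follows that $\theta_n^kf=\omega^{uR_{r,s}}f$, where $u\in\F_p^\times$ and
\[
R_{r,s}=\sum_{i=r}^sb_i\sum_{j=r}^s\alpha^j(a_j-a_i)\in\F_p .
\]
By Lemma~\ref{lem:twist} and induction on the length, it suffices to arrange that $R_{r,s}\neq0$ for all $r<s$.

The coefficient of $b_s$ in $R_{r,s}$ is $e_{r,s}=\sum_{j=r}^{s-1}\alpha^j(a_j-a_s)$. We choose $a_1,a_2,\dots$ successively so that all $e_{r,s}$ are non-zero. If $\sum_{j=r}^{s-1}\alpha^j\neq0$ in $\F_p$, then the condition $e_{r,s}\neq0$ excludes one value of $a_s$. If this sum is zero, then $r<s-1$ and $e_{r,s}=e_{r,s-1}$, which is already non-zero. At most $s-1<p$ values are excluded, so $a_s$ can be chosen. We then choose $b_1,b_2,\dots$ successively. Each condition $R_{r,s}\neq0$ excludes one value of $b_s$, so this is possible as well.
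\end{proof}

\subsection{Cyclic words}
The point module in Theorem~\ref{thm:exist}(1) is modeled on the three-dimensional evaluation representation in affine type $A_2^{(1)}$. At a root of unity, one has to check that it factors through the Nichols algebra. The next lemma does so. It is an analogue of Terwilliger's theorem on alternating words in type $A_1^{(1)}$ with generic parameter \cite{Ter}, and \eqref{eq:minor} below is an identity of quantum minor type.

\begin{lem}\label{lem:cyclic}
Let $\charac K\neq2$. Let $y_i\in W$, $i\in\Z/3$, be linearly independent elements such that
\[
c(y_i\otimes y_j)=q_{ij}\,y_j\otimes y_i,\qquad q_{ii}=q_{i,i+1}=-1,\quad q_{i,i-1}=1 .
\]
Then every word $[i;n]=y_iy_{i+1}\cdots y_{i+n-1}$ lies in $\N$.
\end{lem}

\begin{proof}
For words $u,v$, let $\chi(u,v)$ be the product of the $q_{ij}$ over all letters $y_i$ of $u$ and $y_j$ of $v$. The shuffle product satisfies
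\[
(y_iu)*(y_jv)=y_i\,(u*y_jv)+\chi(y_iu,y_j)\,y_j\,(y_iu*v).
\]
We first derive two identities of formal series. Put $L_i=\sum[i;n]$, summed over all $n\geq0$ with $i+n\equiv0\pmod3$. Let $L_i'$ be obtained from $L_i$ by the substitution $y_0\mapsto-y_0$. Then
\[
L_i=\delta_{i0}+y_iL_{i+1},\qquad L_j'=\delta_{j0}+(-1)^{\delta_{j0}}y_jL_{j+1}' .
\]
Since $q_{lj}=(-1)^{\delta_{lj}+\delta_{l+1,j}}$, every word $u$ in $L_i$ has $\chi(u,y_j)=(-1)^{\delta_{ij}+\delta_{0j}}$. Hence $P_{ij}=L_i*L_j'$ satisfies
\[
P_{ij}=\delta_{i0}\delta_{j0}+y_iP_{i+1,j}+(-1)^{\delta_{ij}}y_jP_{i,j+1}.
\]
Put $\Delta_{ij}=P_{ij}-P_{ji}$. Then $\Delta_{ii}=0$, and $\Delta_{ij}=y_i\Delta_{i+1,j}+y_j\Delta_{i,j+1}$ for $i\neq j$. By induction on the degree, all $\Delta_{ij}$ vanish. As $P_{00}=1+y_0\Delta_{10}$, we conclude that
\begin{equation}\label{eq:minor}
L_0*L_0'=1,\qquad L_1*L_0'=L_0*L_1' .
\end{equation}

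We now prove the lemma by induction on $n$, the cases $n\leq1$ being clear. By cyclic symmetry, it is enough to treat one value of $i$ for each $n$.

\medskip

\noindent\emph{Case I: $n=3k+1$.} Put $u=[0;3k]$, and consider the word obtained by inserting $y_0$ after the first $j$ letters of $u$. For $j\equiv0,1,2\pmod3$, this insertion has coefficient $1,-1,1$ in $y_0*u$, and $1,-1,-1$ in $u*y_0$. For $l<k$, the insertions at $j=3l$ and $j=3l+1$ give the same word. Therefore $y_0*u+u*y_0=2[0;n]$, and $[0;n]\in\N$.

\medskip

\noindent\emph{Case II: $n=3k$ with $k$ even, or $n=3k+2$ with $k$ odd.} Take the degree $n$ part of the first or the second identity in \eqref{eq:minor}, respectively. Modulo shuffle products of shorter cyclic words, which lie in $\N$, these read
\[
(1+(-1)^k)\,[0;3k]\equiv0,\qquad (1-(-1)^k)\,[1;3k+2]\equiv0 .
\]

\medskip

\noindent\emph{Case III: $n=3k$ with $k$ odd, or $n=3k+2$ with $k$ even.} We have $q_{ii}^2=1$, and $q_{ij}q_{ji}=-1$ for $i\neq j$. So $\theta_n$ multiplies a word by $(-1)^e$, where $e$ counts the pairs of positions carrying different letters. Here $e=3k^2$ or $e=(k+1)^2+2k(k+1)$, respectively. In both cases $e$ is odd, and Lemma~\ref{lem:twist} applies.
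\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(1)]
Index the $x_i$ by $\Z/3$. Put $z_{ij}=[x_i,x_j]$, so that $z_{ij}=z_{ji}$ and $z_{ii}=1$. The group $Z_i=\langle z_{i,i+1},z_{i,i-1}\rangle$ is isomorphic to $(\Z/2)^2$. The conjugacy class of $x_i$ in $\langle x_0,x_1,x_2\rangle$ is $x_iZ_i$, and it is contained in $X$. These three classes are disjoint, since $x_i$ commutes with $x_iZ_i$ but not with the other two generators.

Let $\psi_i$ be the character of $Z_i$ with $\psi_i(z_{i,i+1})=1$ and $\psi_i(z_{i,i-1})=-1$. Define $y_i\in K^X$ by $y_i(x_iz)=\psi_i(z)$ for $z\in Z_i$, and $y_i=0$ elsewhere. Conjugation by an element of $x_jZ_j$ acts on $x_iZ_i$ as multiplication by $z_{ij}$, and it preserves the complement of $x_iZ_i$. Hence
\[
c(y_i\otimes y_j)(x,x')=-y_i(x\tr x')\,y_j(x)=-\psi_i(z_{ij})\,y_j(x)\,y_i(x').
\]
This is the braiding of Lemma~\ref{lem:cyclic}. So $y_{1-n}\cdots y_{-1}y_0\in\N$ for all $n$, and the rule
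\[
x\cdot e_j=y_{-j}(x)\,e_{j+1}\qquad(x\in X,\ j\geq0)
\]
defines a point module over $\B(X,-1)$.

It remains to treat the symmetric groups. The permutations $s=(13)$ and $t=(12)(34)$ generate a dihedral group of order $8$, whose central involution is $z=[s,t]$. Let $s',t',z'$ be their copies on $\{5,6,7,8\}$, and put $\tau=(9\ 10)$. Each of the triples
\[
(ss'\tau,\ ts',\ st'),\qquad(tt',\ ts'\tau,\ st'\tau)
\]
has commutators $z$, $z'$, $zz'$ in some order. The first consists of products of three transpositions in $\mathbb{S}_{10}$, and the second of products of four. If the two dihedral groups act regularly on two disjoint sets of eight points instead, then $(ss',ts',st')$ is such a triple of products of eight transpositions in $\mathbb{S}_{16}$.

Multiplying all members of a triple by the same transpositions on new points does not change the commutators. For $n\geq16$, the three triples therefore cover $k=3$, $4\leq k\leq7$ and $k\geq8$, respectively.
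\end{proof}

For the class of products of $k$ disjoint transpositions in $\mathbb{S}_n$, $n\geq16$, we thus have $\Gamma_2=\emptyset$ if $k=1$, and a point module if $k\geq3$. If $k=2$, then $\Gamma_2\neq\emptyset$ by Theorem~\ref{thm:inv}, because $(12)(34)\cdot(23)(56)$ has order $4$.

\begin{prob}
Does $\B(X,-1)$ have a point module when $X$ is the class of $(12)(34)$ in $\mathbb{S}_n$ and $n$ is large? Can it have one when $X$ is an indecomposable affine rack?
\end{prob}

\end{document}
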